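\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{question}{Question}

\def\op{\operatorname}
\def\CC{\mathscr{C}}
\def\D{\mathscr{D}}
\def\E{\mathscr{E}}
\def\F{\mathscr{F}}
\def\HH{\mathscr{H}}
\def\I{\mathscr{I}}
\def\K{\mathscr{K}}
\def\L{\mathscr{L}}
\def\O{\mathscr{O}}
\def\P{\mathbf{P}}
\def\m{\mathfrak{m}}
\def\Der{\mathbf{D}}
\def\RG{\mathbf{R}\Gamma}
\def\Spec{\op{Spec}}
\def\Proj{\op{Proj}}
\def\Hom{\op{Hom}}
\def\Ext{\op{Ext}}
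\newcommand{\Ob}[1]{\O\langle #1\rangle}

\begin{document}

\title{Smooth varieties with prescribed deficiency modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any $d$ graded modules of finite length that live in positive degrees are the deficiency modules of a smooth connected projective variety of dimension $d$, once we adjoin variables that act by zero.
This extends the realization theorems of Rao and Evans--Griffith to smooth varieties of every dimension, and requires no shift of the grading.
It follows that every vector bundle on $\P^d$ is, up to a twist and line bundle summands, the direct image of the structure sheaf of a smooth branched cover.
\end{abstract}

\maketitle

\section*{Introduction}

The deficiency modules of a subscheme $Y\subset\P^N$ of dimension $d$ are the graded modules $H^i_*(\I_Y)$ for $1\le i\le d$.
They have been the basic invariants of liaison theory since the work of Hartshorne and Rao in the 1970s.
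They vanish iff $Y$ is arithmetically Cohen--Macaulay, and they have finite length if $Y$ is smooth and connected.
The realization problem asks which modules $M_1,\dots,M_d$ of finite length arise in this way, and how mild the singularities of $Y$ can be.
The classical answers are as follows.
\begin{enumerate}[leftmargin=*]
\item Up to shift, every module of finite length in four variables is the deficiency module of a smooth curve in $\P^3$ \cite{Rao79}.
\item Up to a common shift, any $M_1,\dots,M_d$ in $d+3$ variables are the deficiency modules of an integral subscheme of codimension two, which can be taken normal if $M_1=0$ \cite{EG79}. There are versions for subschemes of any codimension \cite{MNP00} and for Buchsbaum rings \cite{Goto80}.
\item In a fixed projective space, the shifts that occur are bounded on one side \cite[Proposition 3.26]{MN02}.
\end{enumerate}
The subschemes in (1) and in \cite{EG79} are degeneracy loci of codimension two.
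By Kleiman's theorem \cite{Kleiman69} they can be made smooth for $d\le 3$, but their singular locus has expected dimension $d-4$.
This is not only a defect of the method.
Over $\mathbb{C}$, a smooth $d$-fold in $\P^N$ with $N\le 2d-2$ is subcanonical \cite{Larsen73}, which forces $M_2$ and $M_d$ to be dual up to shift.
So for $d\ge 4$ the codimension has to grow.
As far as we know, the realization problem for smooth varieties has remained open for $d\ge4$, even when the codimension and the shift are both arbitrary.

\medskip

We solve this problem in all dimensions and all characteristics.
Let $M_1,\dots,M_d$ be graded modules of finite length over $S=k[x_0,\dots,x_m]$ that live in positive degrees.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item There is a smooth connected $d$-fold $Y$ in some $\P^N=\Proj S[y_1,\dots,y_{N-m}]$ such that $H^i_*(\I_Y)\cong M_i$ for $1\le i\le d$, where the new variables act by zero.
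The extension data among the $M_i$ can be prescribed as well (Theorem \ref{Main}).
\item If $m\ge 2d+1$, then there is a smooth connected $d$-fold $Y$ in $\P^m$ itself with $H^i_*(\I_Y)\cong M_i$ for $2\le i\le d$ (Theorem \ref{Projection}).
\item After a twist, every vector bundle on $\P^d$ is stably equivalent to $\pi_*\O_Y$ for a finite cover $\pi:Y\to\P^d$ with $Y$ smooth and connected (Corollary \ref{Covers}).
\end{enumerate}
No shift appears in (a) or (b), and the hypothesis on degrees is close to necessary.
In characteristic zero, Kodaira vanishing excludes negative degrees, and the degree zero parts are the groups $H^q(\O_Y)$ for $0<q<d$.
Thus (a) is a complete characterization for curves, and in characteristic zero for all varieties on which these groups vanish (Corollary \ref{Sharp}).
The price is that $N$ is large and depends on the modules.

\medskip

Statement (c) concerns the realization problem for Tschirnhausen bundles.
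Deopurkar and Patel \cite{DP22} proved that every bundle on a curve is, up to twist, the Tschirnhausen bundle of a smooth cover, in characteristic zero or large characteristic.
They also showed that this fails in higher dimension.
By (c), it holds on projective spaces of every dimension if line bundle summands are ignored.

\bigskip

Our variety $Y$ is a Cartier divisor on an arithmetically Cohen--Macaulay scheme $X$, and the prescribed cohomology is carried by the \emph{line bundle} $\L=\O_X(-Y)$.
This is why no degeneracy locus is needed.
We build $\L$ one cohomological degree at a time.
In each step we multiply the ambient space by $\P^1$ and replace $\L$ by $\L\boxtimes\O(-2)$, which moves the cohomology up by one.
We then impose equations that cut the new $H^1$ down to the desired module.
The equations are twisted by $\L$, so their Koszul complex involves only $\L$ and non-negative powers of $\L^{-1}$, and the latter have no higher cohomology.

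Pushing forward Koszul complexes along projective spaces is the geometric technique of Kempf \cite{Weyman03}, which Eisenbud and Schreyer used on products to construct pure resolutions \cite{ES09}.
Cutting by sections of line bundles that are negative on some factors also occurs in the generalized complete intersections of \cite{AAGGL16}.

\section{Notations and assumptions}

The field $k$ is algebraically closed of any characteristic, $d\ge1$, and $S=k[x_0,\dots,x_m]$.
An \emph{enlargement} of $S$ is a polynomial ring $A=S[y_1,\dots,y_s]$, with all variables of degree one.
We view graded $S$-modules as $A$-modules on which the $y_i$ act by zero.
We write $\m$ for the irrelevant ideal, $\Der(A)$ for the derived category of graded $A$-modules, and $\tau_{[a,b]}$ for canonical truncation.
For a sheaf $\F$ on $\Proj A$ we set $\RG_*(\F)=\bigoplus_{l\in\mathbb{Z}}\RG(\F(l))\in\Der(A)$, with cohomology $H^q_*(\F)$.

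We say a morphism in $\Der(A)$ is \emph{admissible} if it is surjective on $H^0$ and bijective on $H^q$ for all $q>0$.
Admissible morphisms are closed under composition.
We will use twice the standard fact that
\begin{equation}\label{Tstructure}
\Hom_{\Der(A)}(E,Q)=\Hom_A(H^0E,H^0Q)_0\quad\text{if } H^{>0}E=0 \text{ and } H^{<0}Q=0.
\end{equation}

\bigskip

Let $\Pi_j=(\P^1)^j$.
For $b\in\mathbb{Z}^j$, we write $\Ob{b}$ for the line bundle of multidegree $b$ on $\Pi_j$ and for its pullbacks.
We set $\L_j=\Ob{-2,\dots,-2}$ and $\D_j=\L_j^{-1}$. Both are trivial if $j=0$.
A closed subscheme $Z\subset\Spec A\times\Pi_j$ is \emph{conical} if its ideal is homogeneous for the grading of $A$.
In this case the \v{C}ech complex for the standard cover of $\Pi_j$ makes $\RG(Z,\Ob{b})$ an object of $\Der(A)$.
Its cohomology is finitely generated, since $Z$ is proper over $\Spec A$.

\section{Line bundles with prescribed cohomology}

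In this section we fix a complex $P=(P^1\xrightarrow{\partial}\cdots\xrightarrow{\partial}P^d)$ of graded $S$-modules of finite length that live in positive degrees.
Choose $t\ge1$ with $\m^tP=0$ and let $\overline S=S/\m^t$.
We extend $P$ by $P^0=0$ and $P^{d+1}=\overline S$, with zero differential $P^d\to P^{d+1}$.
For $0\le j\le d+1$, let
\[
Q_j=(P^{d+1-j}\to\cdots\to P^{d+1}),
\]
placed in cohomological degrees $0,\dots,j$.
Thus $Q_0=\overline S$ and $Q_{d+1}=P\oplus\overline S[-d-1]$, and there are exact triangles
\[
Q_{j+1}\to P^{d-j}\xrightarrow{\partial}Q_j\to Q_{j+1}[1].
\]
We also fix the integers
\[
e=d+2,\qquad n_j=m+1+j(e+1),\qquad n=n_{d+1}.
\]

\begin{definition}
A \emph{model of level $j$} consists of an enlargement $A$ of $S$ and a conical subscheme $Z\subset\Spec A\times\Pi_j$ with the following properties.
\begin{enumerate}[leftmargin=*, label=(M\arabic*)]
\item $Z$ is Gorenstein of pure dimension $n_j$, and $\omega_Z\cong\Ob{\kappa}$ where all entries of $\kappa$ are $\ge 2n$.
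\item The projection $Z\to\Pi_j$ is smooth outside a closed subset of codimension $\ge e$.
\item $Z$ contains $W_j:=\Spec\overline S\times\Pi_j$, and $Z\to\Spec A$ has finite fibers away from the origin.
\item If all entries of $b$ are $\ge0$, then $H^q(Z,\Ob{b})=0$ for $q>0$, and the map
\[
A\otimes_k H^0(\Pi_j,\Ob{b})\to H^0(Z,\Ob{b})
\]
is surjective.
\item There is an admissible morphism $\varphi:\RG(Z,\L_j)\to Q_j$ in $\Der(A)$.
\end{enumerate}
\end{definition}

The isomorphism in (M1) is not required to respect the grading.

\begin{example}\label{LevelZero}
The scheme $Z=\Spec S$ is a model of level $0$, where $\varphi$ is the quotient map $S\to\overline S$.
\end{example}

\begin{maintheorem}[Existence of models]\label{Models}
There is a model of level $j$ for every $0\le j\le d+1$.
\end{maintheorem}

We argue by induction, starting from Example \ref{LevelZero}.
For the rest of the section, let $(A,Z)$ be a model of level $j\le d$, and write $\L=\L_j$, $\D=\D_j$ and $R=H^0(Z,\O_Z)$.
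By (M3) and (M4), we have surjections $A\to R\to\overline S$, the second being restriction to $W_j$.
We construct a conical subscheme $Z'$, and check in Lemmas \ref{General}--\ref{Shift} that it is a model of level $j+1$.

\bigskip

The equations of $Z'$ come from the finitely generated graded $R$-module
\[
F=\{(a,p)\in H^0(Z,\L)\oplus P^{d-j} \mid \varphi(a)=\partial p \text{ in } H^0(Q_j)\}.
\]

\begin{lemma}\label{Positive}
If $(a,p)\in F$, then $a$ vanishes on $W_j$. The module $F$ lives in positive degrees.
\end{lemma}
\begin{proof}
If $j=0$, then $\partial p=0$ and so $a\in\m^t$. If $j>0$, then $H^0(W_j,\L)=0$.
This proves the first claim.
Suppose $(a,p)$ is homogeneous of degree $\le0$. Then $p=0$.
For any $\mu\in H^0(\Pi_j,\D)$, the element $a\mu\in R$ has degree $\le0$ and maps to zero in $\overline S$, so it is zero.
Since these sections $\mu$ generate $\D$, we get $a=0$.
\end{proof}

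Choose homogeneous generators $(a_1,p_1),\dots,(a_c,p_c)$ of $F$, of degrees $\delta_1,\dots,\delta_c\ge1$.
By adding redundant generators we arrange that $c\ge n$. Set $r=c+e$.

Let $Z^+=Z\times\P^1$, with coordinates $\lambda_0,\lambda_1$ on the new factor.
The line bundle $\HH=\D\boxtimes\O(1)$ on $Z^+$ is pulled back from a very ample line bundle on $\Pi_{j+1}$.
Let $T$ be the total space of $(\HH^{-1})^{\oplus r}$ over $Z^+$.
It carries tautological sections $u_1,\dots,u_r$ of $\HH^{-1}=\L\boxtimes\O(-1)$, to which we give degree one.
We identify $Z^+$ with the zero section.
The direct image of $\O_T$ on $Z^+$ is $\bigoplus_{s\ge0}k[u_1,\dots,u_r]_s\otimes\HH^s$.

Let $A'=A[y_{\alpha\mu}]$, where $1\le\alpha\le r$ and $\mu$ runs through a basis of $H^0(\Pi_{j+1},\HH)$.
Since these sections generate $\HH$, the assignment $y_{\alpha\mu}\mapsto u_\alpha\mu$ embeds $T$ as a conical subscheme of $\Spec A'\times\Pi_{j+1}$.
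For $1\le i\le c$, we define
\begin{equation}\label{Equations}
f_i=a_i\lambda_0+\sum_{\alpha=1}^r\gamma_{i\alpha}u_\alpha,\qquad \gamma_{i\alpha}\in A'_{\delta_i-1}\otimes H^0(\P^1,\O(2)).
\end{equation}
This is a section of $\L\boxtimes\O(1)$ on $T$, homogeneous of degree $\delta_i$.
Let $Z'\subset T$ be the zero scheme of $f_1,\dots,f_c$ for a general choice of $\gamma=(\gamma_{i\alpha})$.
By Lemma \ref{Positive}, it contains $W_{j+1}=W_j\times\P^1\subset Z^+$.

\begin{lemma}\label{General}
The scheme $Z'$ has pure codimension $c$ in $T$, and satisfies (M1), (M2) and (M3).
\end{lemma}
\begin{proof}
The scheme $T$ is Gorenstein of pure dimension $n_j+1+r=n_{j+1}+c$.
Let $U=T\setminus Z^+$, let $\Lambda$ be the vector space of all choices of $\gamma$, and let $\Sigma\subset Z$ be the locus where $Z\to\Pi_j$ is not smooth.

\textbf{Step 1:}
Fix a closed point $z\in U$, say with $u_r(z)\neq0$.
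Trivialize the line bundles near the image of $z$ in $Z^+$, so that the $u_\alpha$ become coordinates on the fibers of $T\to Z^+$.
Some $y_{r\mu}$ is nonzero at $z$, so there are $h_i\in A'_{\delta_i-1}\otimes H^0(\P^1,\O(2))$ with $h_i(z)\ne0$.
Given any linear forms $\ell_1,\dots,\ell_c\in k[u_1,\dots,u_r]$, we may change $\gamma$ so as to add $h_i\ell_i$ to $f_i$ for each $i$.
This changes the values $f_i(z)$ arbitrarily.
Hence $\Lambda_z=\{\gamma\mid z\in Z'\}$ is an affine subspace of codimension $c$ in $\Lambda$.

If all $\ell_i$ vanish at $z$, then the change preserves $\Lambda_z$, and it adds the coefficients of $h_i(z)\ell_i$ to the $i$-th row of the matrix $J=(\partial f_i/\partial u_\alpha(z))$.
The first $r-1$ coefficients of such an $\ell_i$ are arbitrary.
So the first $r-1$ columns of $J$ define a surjective affine map from $\Lambda_z$ to the space of $c\times(r-1)$ matrices.
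Therefore the condition $\op{rank}J<c$ has codimension at least $r-c=e$ in $\Lambda_z$.

\textbf{Step 2:}
By Step 1, the pairs $(z,\gamma)\in U\times\Lambda$ with $z\in Z'$ form a set of dimension $n_{j+1}+\dim\Lambda$.
Those for which $\op{rank}J<c$, or for which $z$ lies over $\Sigma$, form a closed subset of dimension at most $n_{j+1}-e+\dim\Lambda$.
For general $\gamma$, the fibers of these two sets over $\gamma$ have dimension at most $n_{j+1}$ and $n_{j+1}-e$.
Moreover $Z'\setminus U\subset Z^+$ has dimension at most $n_j+1=n_{j+1}-e$.
Thus $Z'$ has pure codimension $c$ in $T$.
By the Jacobian criterion, $Z'\to Z^+$ is smooth wherever $J$ has rank $c$.
This proves (M2).

\textbf{Step 3:}
As a local complete intersection in $T$, the scheme $Z'$ is Gorenstein.
Adjunction gives
\[
\omega_{Z'}\cong(\omega_Z\boxtimes\O(-2))\otimes\HH^r\otimes(\L\boxtimes\O(1))^c\cong(\omega_Z\otimes\D^e)\boxtimes\O(r+c-2).
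\]
Since $r+c-2\ge2c\ge2n$, this proves (M1).

\textbf{Step 4:}
It remains to show that the fiber of $Z'$ over a closed point $v\ne0$ of $\Spec A'$ is finite.
If some $y_{\alpha\mu}(v)\neq0$, then the values $(y_{\alpha\mu}(v))_\mu$ for this $\alpha$ determine the point of $\Pi_{j+1}$, because $\HH$ is very ample there.
Otherwise the fiber lies in $Z^+$, over finitely many points of $Z$ by (M3).
The map $Z\to\Spec A$ is finite away from the origin, so $H^0(Z,\L)$ generates $\L$ at these points.
The quotient $H^0(Z,\L)/(a_1,\dots,a_c)$ embeds in $H^0(Q_j)/\partial P^{d-j}$ and so has finite length.
Hence the $a_i$ also generate $\L$ at these points, and the equations $a_i\lambda_0=0$ force $\lambda_0=0$.
\end{proof}

Let $G$ be the graded vector space with basis $g_1,\dots,g_c$ in degrees $\delta_1,\dots,\delta_c$.
By Lemma \ref{General}, the sheaf $\O_{Z'}$ is resolved on $T$ by the Koszul complex $\K$ of $f_1,\dots,f_c$.
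It has the term $\K_i=\wedge^iG\otimes(\D^i\boxtimes\O(-i))$ in cohomological degree $-i$.
For $b\in\mathbb{Z}^j$ and $b'\in\mathbb{Z}$, we have
\begin{equation}\label{Terms}
H^q(T,\K_i\otimes\Ob{b,b'})=\bigoplus_{s\ge0}\wedge^iG\otimes k[u]_s\otimes H^q\big(Z^+,(\Ob{b}\otimes\D^{i+s})\boxtimes\O(b'+s-i)\big).
\end{equation}
This group contributes to the hypercohomology of $\K\otimes\Ob{b,b'}$ in degree $q-i$.

\begin{lemma}\label{Acyclic}
The scheme $Z'$ satisfies (M4).
\end{lemma}
\begin{proof}
Suppose $b'$ and all entries of $b$ are $\ge0$.
By (M4) for $Z$ and the K\"unneth formula, the group \eqref{Terms} vanishes unless $q=0$, or $q=1$ and $i\ge2$.
Thus nothing contributes in positive degree, and only $i=q=0$ contributes in degree zero.
So $\Ob{b,b'}$ has no higher cohomology on $Z'$, and all its sections lift to $T$.

By (M4) for $Z$, the $A$-module $H^0(T,\Ob{b,b'})$ is generated by products of a monomial of degree $s$ in the $u_\alpha$ with a section of $\Ob{b,b'}\otimes\HH^s$ on $\Pi_{j+1}$.
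Multiplication of forms of non-negative multidegrees on $\Pi_{j+1}$ is surjective.
Hence such a product is a combination of sections of $\Ob{b,b'}$ on $\Pi_{j+1}$, whose coefficients are forms of degree $s$ in the $y_{\alpha\mu}$.
\end{proof}

The next lemma is the heart of the construction.

\begin{lemma}\label{Shift}
The scheme $Z'$ satisfies (M5).
\end{lemma}
\begin{proof}
Write $\L'=\L_{j+1}=\L\boxtimes\O(-2)$. Let
\[
\CC=(\cdots\to\wedge^3G\otimes\D^2\to\wedge^2G\otimes\D\to G\otimes\O_Z\to\L)
\]
be the Koszul complex of $a_1,\dots,a_c$ on $Z$, with $\L$ in cohomological degree one.
We construct admissible morphisms
\[
\RG(Z',\L')\to\RG(Z^+,(\K\otimes\L')|_{Z^+})\to\RG(Z,\CC)\to Q_{j+1}
\]
in $\Der(A')$, where the $y_{\alpha\mu}$ act by zero on the last three complexes.

\textbf{Step 1:}
We have $\RG(Z',\L')=\RG(T,\K\otimes\L')$, and the first morphism is restriction to the zero section.
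The kernel of the restriction is the subcomplex formed by the summands with $s\ge1$ in \eqref{Terms}.
These involve the groups $H^q(Z^+,\D^{i+s-1}\boxtimes\O(s-i-2))$.
By (M4) they vanish unless $q=0$, or $q=1$ and $i\ge s\ge1$.
So the kernel has no hypercohomology in positive degree, and the restriction is admissible.

\textbf{Step 2:}
On $Z^+$ we have $f_i=a_i\lambda_0$, and the $i$-th term of $\K\otimes\L'$ is $\wedge^iG\otimes(\D^{i-1}\boxtimes\O(-i-2))$.
Only its first direct image on $Z$ is nonzero.
Hence the derived direct image of $(\K\otimes\L')|_{Z^+}$ is the complex with the term
\[
\wedge^iG\otimes\D^{i-1}\otimes H^1(\P^1,\O(-i-2))
\]
in degree $1-i$, whose differential is contraction with $(a_1,\dots,a_c)$ tensored with multiplication by $\lambda_0$.
The last factor has the basis $\lambda_0^{-\beta_0}\lambda_1^{-\beta_1}$, where $\beta_0,\beta_1\ge1$ and $\beta_0+\beta_1=i+2$.
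The differential preserves $\beta_1$, so the complex is a direct sum indexed by $\beta_1$.
The summand with $\beta_1=1$ is $\CC$.
The other summands only have terms with $i\ge1$, so by (M4) they have no hypercohomology in positive degree.
The projection onto $\CC$ gives the second admissible morphism.

\textbf{Step 3:}
Let $\CC'=(G\otimes\O_Z\to\L)$, a subcomplex of $\CC$.
Note that $\RG(Z,G\otimes\O_Z)=G\otimes R$.
Define $R$-linear maps $a$ and $p$ on $G\otimes R$ by $g_i\mapsto a_i$ and $g_i\mapsto p_i$.
By \eqref{Tstructure} and the definition of $F$, the right square below commutes in $\Der(A)$.
We complete it to a morphism of exact triangles.
\[
\begin{tikzcd}
\RG(Z,\CC') \arrow[r]\arrow[d,"\psi'"] & G\otimes R \arrow[r,"a"]\arrow[d,"p"] & \RG(Z,\L)\arrow[d,"\varphi"]\\
Q_{j+1}\arrow[r] & P^{d-j}\arrow[r,"\partial"] & Q_j
\end{tikzcd}
\]
We claim that $\psi'$ is admissible. Recall that $(a,p)$ maps $G\otimes R$ onto $F$.

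The map $H^0(\psi')$ is $\ker H^0(a)\to\ker H^0(\partial)$.
It is surjective, because $\partial p_0=0$ implies $(0,p_0)\in F$.
The map $H^1(\psi')$ is $H^0(Z,\L)/(a_1,\dots,a_c)\to H^0(Q_j)/\partial P^{d-j}$.
It is surjective because $H^0(\varphi)$ is, and it is injective because $\varphi(a_0)=\partial p_0$ implies $(a_0,p_0)\in F$.
For $q\ge2$, the map $H^q(\psi')$ is identified with the bijection $H^{q-1}(\varphi)$.

\textbf{Step 4:}
It remains to extend $\psi'$ to $\RG(Z,\CC)$. Let $E=\RG(Z,\CC/\CC')[-1]$, so that there is an exact triangle
\[
E\to\RG(Z,\CC')\to\RG(Z,\CC)\to E[1].
\]
The terms of $\CC/\CC'$ lie in degrees $\le-1$ and have no higher cohomology.
Thus $H^{>0}E=0$, and $H^0E$ is a quotient of $\wedge^2G\otimes H^0(Z,\D)$.
By \eqref{Tstructure}, the composition $E\to Q_{j+1}$ is zero as soon as the composition
\[
\wedge^2G\otimes H^0(Z,\D)\to G\otimes R\xrightarrow{p}P^{d-j}
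\]
is zero.
The first map sends $(g_h\wedge g_i)\otimes\nu$ to $\pm(a_h\nu\,g_i-a_i\nu\,g_h)$.
By Lemma \ref{Positive}, the functions $a_i\nu\in R$ map to zero in $\overline S$, so they annihilate $P^{d-j}$.

Therefore $\psi'$ factors through a morphism $\psi:\RG(Z,\CC)\to Q_{j+1}$.
The map $\RG(Z,\CC')\to\RG(Z,\CC)$ is bijective on $H^q$ for $q>0$, since $H^{>0}E=0$.
As $\psi'$ is admissible, so is $\psi$.
\end{proof}

This completes the proof of Theorem \ref{Models}.

\section{Smooth varieties}

In this section, we cut a model of level $d+1$ down to a smooth variety of dimension $d$.

\begin{definition}
The \emph{deficiency complex} of a subscheme $Y\subset\Proj A$ of dimension $d$ is
\[
\Delta(Y)=\tau_{[1,d]}\RG_*(\I_Y)\in\Der(A).
\]
Its cohomology modules are the deficiency modules of $Y$.
We say $C\in\Der(S)$ is \emph{positive of amplitude $[a,b]$} if $H^i(C)=0$ for $i\notin[a,b]$, and each $H^i(C)$ has finite length and lives in positive degrees.
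\end{definition}

\begin{maintheorem}[Realization theorem]\label{Main}
Let $C\in\Der(S)$ be positive of amplitude $[1,d]$.
There is an enlargement $A$ of $S$ and a smooth connected subvariety $Y\subset\Proj A$ of dimension $d$ such that $\Delta(Y)\cong C$ in $\Der(A)$.
\end{maintheorem}

Statement (a) of the introduction is the case $C=\bigoplus_{i=1}^dM_i[-i]$.

To prepare for the proof, represent $C$ by a complex of finitely generated graded modules in cohomological degrees $1,\dots,d$.
We may replace it by its subcomplex of elements of positive degree, and then divide by the subcomplex of elements of degree $>l$ for some $l\gg0$.
Neither operation changes the cohomology.
So $C$ is represented by a complex $P$ as in the previous section.

Let $(A,Z)$ be a model of level $d+1$ for $P$, and write $\P^N=\Proj A$, $\Pi=\Pi_{d+1}$, $\L=\L_{d+1}$ and $\D=\D_{d+1}$.
Let $B=\{0\}\times\Pi\subset Z$, and let $V\subset\P^N\times\Pi$ be the closed subscheme defined by the ideal of $Z$.
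Then $Z\setminus B$ is a $\mathbb{G}_m$-torsor over $V$.
Hence $V$ is Cohen--Macaulay of pure dimension $n-1$, and $V\to\Pi$ is smooth outside a closed subset $\Sigma$ of dimension at most $n-1-e=n-d-3$.
By (M3), the map $V\to\P^N$ is finite. Twists $\F(l)$ on $V$ refer to $\O_{\P^N}(1)$.

\begin{proposition}\label{Ambient}
The scheme $V$ has the following properties.
\begin{enumerate}[leftmargin=*]
\item The map $A\to H^0_*(\O_V)$ is surjective. In particular, $V\to\P^N$ is a closed embedding.
\item $\tau_{[1,d]}\RG_*(V,\L)\cong C$ in $\Der(A)$.
\item $H^q_*(V,\D^i)=0$ for $0<q<\dim V$ and $0\le i\le n$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\RG_*(V,\Ob{b})=\RG(Z\setminus B,\Ob{b})$.
The subset $B$ has codimension $n-d-1\ge d+2$ in the Cohen--Macaulay scheme $Z$.
So the restriction $\RG(Z,\Ob{b})\to\RG_*(V,\Ob{b})$ is bijective on $H^q$ for $q\le d$.
Now (1) follows from (M4), and (2) follows from (M5) since $\tau_{[1,d]}Q_{d+1}\cong P$.

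For (3), let $M=H^0(Z,\D^i)$, which equals $\RG(Z,\D^i)$ by (M4).
Forgetting the grading, Grothendieck duality for the proper map $Z\to\Spec A$ gives
\[
\Ext^{N+1-n+q}_A(M,A)\cong H^q(Z,\omega_Z\otimes\D^{-i}),\quad\forall q\in\mathbb{Z}.
\]
By (M1), the line bundle $\omega_Z\otimes\D^{-i}$ has non-negative multidegree.
So the right side vanishes for $q\ne0$ by (M4).
By local duality, $H^q_\m(M)=0$ for $q\ne n$.
The sheaf associated to $M$ is $\D^i|_V$, and $H^q_*(V,\D^i)\cong H^{q+1}_\m(M)$ for $q>0$.
\end{proof}

An ordinary hypersurface section of $V$ would change the cohomology of $\L$.
We cut by sections of $\L(l)$ instead.

\begin{proof}[Proof of Theorem \ref{Main}]
\textbf{Step 1:}
Let $\sigma\in H^0(\Pi,\D)$ define a smooth divisor in $\Pi$, and let $V_\sigma$ be its zero scheme in $V$.
Since $V\to\Pi$ is smooth on the dense open set $V\setminus\Sigma$, the scheme $V_\sigma$ has pure dimension $n-2$ and is smooth outside $\Sigma$.
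It is not empty: the zero scheme of $\sigma$ in $Z$ meets $B$, and its components have dimension at least $n-1>\dim B$.

Choose $l$ such that $\L(l)$ is very ample on $V$.
Let $w=n-d-2$, and let $s_1,\dots,s_w$ be general sections of $\L(l)$.
Let $V_h\subset V$ be the zero scheme of $s_1,\dots,s_h$, which is Cohen--Macaulay of pure dimension $n-1-h$.
Set
\[
X=V_w,\qquad Y=X\cap V_\sigma.
\]
Since $w>\dim\Sigma$, the scheme $X$ is disjoint from $\Sigma$.
By Bertini's theorem on $V_\sigma\setminus\Sigma$, the scheme $Y$ is smooth. It is nonempty of pure dimension $d$.
As $X$ is Cohen--Macaulay of pure dimension $d+1$, the section $\sigma$ is a nonzerodivisor on $X$. We obtain an exact sequence
\begin{equation}\label{Divisor}
0\to\I_X\to\I_Y\to\L|_X\to0.
\end{equation}

\textbf{Step 2:}
We claim that the following hold for $0\le h\le w$.
\begin{enumerate}[label=(\roman*)]
\item $H^q_*(V_h,\D^i)=0$ for $0<q<\dim V_h$ and $0\le i\le n-h$.
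\item $A\to H^0_*(\O_{V_h})$ is surjective.
\item $H^q_*(V,\L)\to H^q_*(V_h,\L)$ is bijective for $1\le q\le d$.
\end{enumerate}
The case $h=0$ is Proposition \ref{Ambient}.
Suppose they hold for some $h<w$, so that $\dim V_h\ge d+2$.
Multiplication by $s_{h+1}$ gives exact sequences
\[
0\to\D^{i+1}(-l)|_{V_h}\to\D^i|_{V_h}\to\D^i|_{V_{h+1}}\to0.
\]
For $0\le i\le n-h-1$ they give (i) for $h+1$.
For $i=0$ we get (ii), because $H^1_*(V_h,\D)=0$.
For $i=-1$ we get (iii), because $H^q_*(\O_{V_h})=0$ for $1\le q\le d+1$.

\textbf{Step 3:}
By (i) and (ii) for $h=w$, we have $H^q_*(\I_X)=0$ for $1\le q\le d+1$.
By \eqref{Divisor} and (iii), both morphisms in
\[
\RG_*(\I_Y)\to\RG_*(X,\L)\leftarrow\RG_*(V,\L)
\]
are bijective on $H^q$ for $1\le q\le d$.
Thus $\Delta(Y)\cong C$ by Proposition \ref{Ambient}.
Finally, $H^1(\I_Y)=H^1(C)_0=0$, so $H^0(\O_Y)=k$ and $Y$ is connected.
\end{proof}

\begin{corollary}\label{Sharp}
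Let $M_1,\dots,M_d$ be graded $S$-modules of finite length, and assume that $d=1$ or $\op{char}k=0$. The following are equivalent.
\begin{enumerate}[leftmargin=*]
\item Over some enlargement of $S$, the $M_i$ are the deficiency modules of a smooth connected $d$-fold $Y$ with $H^q(\O_Y)=0$ for $0<q<d$.
\item All $M_i$ live in positive degrees.
\end{enumerate}
\end{corollary}
\begin{proof}
For a smooth connected $d$-fold $Y\subsetneq\P^N$, we have $H^1(\I_Y(l))=0$ for $l\le0$, and $H^i_*(\I_Y)\cong H^{i-1}_*(\O_Y)$ for $2\le i\le d$.
So (1) implies (2) by Kodaira vanishing, which is not needed if $d=1$.
The converse is Theorem \ref{Main}.
\end{proof}

\section{Applications}

We first pass to the affine cone, and obtain the graded forms of the theorems of Evans--Griffith \cite{EG79} and Goto \cite{Goto80} for isolated singularities.

\begin{corollary}
Let $M_1,\dots,M_d$ be graded $S$-modules of finite length that live in positive degrees.
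There is an enlargement $A$ and a graded domain $R=A/I$ of dimension $d+1$, regular away from $\m$, such that $H^i_\m(R)\cong M_i$ for $1\le i\le d$.
It is normal if $M_1=0$. If $\m M_i=0$ for all $i$, then $R$ can be chosen to be Buchsbaum.
\end{corollary}
\begin{proof}
Apply Theorem \ref{Main} to $C=\bigoplus M_i[-i]$, and let $I$ be the homogeneous ideal of $Y$.
The natural morphisms $\RG_*(\I_Y)\to\RG_\m(I)[1]\leftarrow\RG_\m(R)$ are bijective on $H^q$ for $1\le q\le d$, and $H^0_\m(R)=0$.
Hence $\tau_{\le d}\RG_\m(R)\cong C$.
If $M_1=0$, then $R$ is normal by Serre's criterion.
Schenzel \cite{Schenzel82} proved that a module of dimension $d+1$ is Buchsbaum iff $\tau_{\le d}\RG_\m$ of it is isomorphic in the derived category to a complex of vector spaces over the residue field.
This gives the last assertion.
\end{proof}

If we give up control of the first deficiency module, then no new variables are needed.

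\begin{maintheorem}[Realization in a fixed projective space]\label{Projection}
Let $m\ge d\ge2$, and let $C\in\Der(S)$ be positive of amplitude $[1,d-1]$.
There is a smooth connected projective $d$-fold $Y$ and a finite morphism $\pi:Y\to\P^m$ such that
\[
\tau_{[1,d-1]}\RG_*(\pi_*\O_Y)\cong C\quad\text{in }\Der(S).
\]
If $m\ge2d+1$, then $\pi$ can be chosen to be a closed embedding, and in this case $H^i_*(\I_{Y/\P^m})\cong H^{i-1}(C)$ for $2\le i\le d$.
\end{maintheorem}
\begin{proof}
Let $Y\subset\P^N=\Proj A$ be given by Theorem \ref{Main} for $C[-1]$.
The connecting morphism $\RG_*(\O_Y)\to\RG_*(\I_Y)[1]$ shows that $\tau_{[1,d-1]}\RG_*(\O_Y)\cong C$ in $\Der(A)$.

Let $x_i'=x_i+\ell_i$, where $\ell_0,\dots,\ell_m$ are general linear forms in the new variables.
The subspaces of $A_1$ spanned by such forms $x_0',\dots,x_m'$ fill a dense open subset of the Grassmannian.
So $(x_0':\cdots:x_m')$ is a general linear projection $\pi:Y\to\P^m$.
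It is finite since $m\ge d$, and it is a closed embedding if $m\ge2d+1$.
Now restrict scalars along the map $S\to A$ given by $x_i\mapsto x_i'$.
This turns $\RG_*(\O_Y)$ into $\RG_*(\pi_*\O_Y)$.
It gives back the original $S$-structure on $C$, because the $\ell_i$ act by zero.
\end{proof}

By the theorem of Larsen recalled in the introduction, for $d\ge3$ over $\mathbb{C}$ the bound $2d+1$ cannot be lowered to $2d-2$.

\bigskip

The case $m=d$ concerns branched covers.
Two bundles on $\P^d$ are \emph{stably equivalent} if they become isomorphic after adding direct sums of line bundles.
We use the following classification, in the form given in \cite[\S2]{Walter96}.

\begin{theorem*}[{Horrocks \cite{Horrocks64}}]
Two vector bundles $\E$ and $\F$ on $\P^d$ are stably equivalent iff $\tau_{[1,d-1]}\RG_*(\E)\cong\tau_{[1,d-1]}\RG_*(\F)$ in the derived category of graded modules.
\end{theorem*}

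\begin{corollary}\label{Covers}
Let $d\ge2$, and let $\E$ be a vector bundle on $\P^d$ without line bundle summands.
Assume that $H^q(\E(l))=0$ for $0<q<d$ and $l\le0$, which holds after replacing $\E$ by any sufficiently negative twist.
Then there is a finite flat cover $\pi:Y\to\P^d$ with $Y$ smooth and connected, and there are integers $b_i$, such that
\[
\pi_*\O_Y\cong\E\oplus\bigoplus_i\O(-b_i).
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{Projection} with $m=d$ to $C=\tau_{[1,d-1]}\RG_*(\E)$.
A finite morphism between smooth varieties of the same dimension is flat, so $\pi_*\O_Y$ is a vector bundle.
It is stably equivalent to $\E$ by Horrocks' theorem.
The conclusion follows from the Krull--Schmidt theorem for coherent sheaves.
\end{proof}

\bigskip

Two refinements of the realization problem are not reached by our construction.
The number of new variables grows with the number of equations \eqref{Equations}, and those equations must have positive degree.

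\begin{question}
Let $d\ge4$ and $m\ge2d+1$.
Can all of $M_1,\dots,M_d$ be realized, up to a common shift, by a smooth $d$-fold in $\P^m$ itself?
Over an enlargement of $S$, does statement (a) remain true if $M_2,\dots,M_d$ are allowed to be nonzero in degree zero?
\end{question}

\end{document}
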